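\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{Simpler proofs of existence and hardness for conveyor belts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{abstract}
A conveyor belt for a set of disjoint disks in the plane is a taut simple closed curve that touches every disk. We give simpler proofs of the three main results of Baird et al.\ on such belts:
\begin{enumerate}
\item Monotonically separated unit disks have a belt, computable in linear time after sorting. We assemble it from independent shortest paths.
\item Deciding whether disks of arbitrary radii have a belt is NP-complete, whether or not a disk may be touched more than once. Both proofs come down to one local lemma and a degree count. The one-touch proof needs no circle packing theorem and gives strong NP-completeness.
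\item Any $n$ disjoint disks have a one-touch belt once $O(n)$ guide disks are added. We obtain it by walking around a tree that has the disks as leaves.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Abellanas~\cite{Abe} asked whether an elastic band can always be wrapped around a finite set of disjoint closed unit disks so that it touches them all. Formally, a \emph{conveyor belt} is a smooth ($C^1$) simple closed curve, made of boundary arcs and bitangent segments of the disks, that meets every disk and enters the interior of none. A \emph{contact} is a connected component of the intersection of the belt with a disk; it may be a single point. The belt is \emph{one-touch} if it has exactly one contact with each disk.

For unit disks the question is, to our knowledge, still open. For unequal radii the answer is negative, by an example of Tejel and Garc\'{\i}a reported by Demaine, Demaine, and Palop~\cite{DDP}, who conjectured that linearly many extra ``guide'' disks always make a belt possible. O'Rourke~\cite{ORo} studied a version in which the band may cross itself. The closest work is that of Baird, Billey, Demaine, Demaine, Eppstein, Fekete, Gordon, Griffin, Mitchell, and Swanson~\cite{Baird}, who proved the following results. We know of no other proofs of them.

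\begin{enumerate}
\item \emph{Monotonically separated unit disks have a belt, which can be found in linear time after sorting} (Theorem~\ref{thm:separated}). The proof in~\cite{Baird} rotates a ray in winding and unwinding processes while maintaining four partial belts. We keep its division of the disks into an upper hull and a lower sequence, and its choice of contact arcs. We then join consecutive arcs by shortest paths, with obstacles chosen so that different paths cannot cross.

\item \emph{Deciding whether a one-touch belt exists is NP-complete} (Theorem~\ref{thm:one}). The proof in~\cite{Baird} uses the circle packing theorem and modifies the gadgets inside Wigderson's reduction~\cite{Wig}. We use a local replacement on the hexagonal lattice and the familiar independent-set count for Hamiltonian cycles~\cite{Chv}. The resulting coordinates have only linear magnitude.

\item \emph{Deciding whether any belt exists is NP-complete} (Theorem~\ref{thm:multi}). Here we keep the construction of~\cite{Baird}, a slightly shrunken circle packing with a small disk in each triangle. We do not need its outer gadget, or its classifications of the ways in which strands pass through the inner and outer triangles. In their place is one observation: where the belt touches a small disk, it forms a wall that it cannot cross.

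\item \emph{Adding $O(n)$ guide disks always yields a one-touch belt} (Theorem~\ref{thm:guide}). As in~\cite{Baird}, we walk around a tree obtained from the power diagram. Taking the tree in the diagram itself, rather than in its dual, removes the rerouting of repeated contacts.
\end{enumerate}
No result of~\cite{Baird} is used below. That paper also gives a complementary lower bound on the number of guide disks, which we do not revisit.

\section{Preliminaries}

Two disjoint disks have four \emph{bitangent} segments. The two \emph{inner} ones have the disks on opposite sides and cross each other; the other two are \emph{outer}. A bitangent is \emph{unblocked} if it avoids the interiors of all disks. We denote the centers of disks $A,B,\dots$ by $a,b,\dots$.

We use the standard description of shortest paths. Consider a shortest path between two points of a rectangle, among the paths that stay in the rectangle and avoid the interiors of some disjoint compact convex obstacles with $C^1$ boundaries. It is simple and $C^1$, it meets each obstacle in a connected set, and it is straight elsewhere. Indeed, a violation of any of these properties could be cut short.

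The Hamiltonian cycle problem is NP-complete for \emph{hexagonal grid graphs}, the finite induced subgraphs of the honeycomb lattice~\cite{Arkin}, and for cubic 3-connected planar graphs~\cite{GJT}. In Section~\ref{sec:multi} only, we also need the effective form of the Koebe--Andreev--Thurston theorem. The algorithm is Mohar's~\cite{Moh93,Moh97}; for the bound on the radii see~\cite{DLQ}.

\begin{theorem}\label{thm:packing}
Let $T$ be a simple plane triangulation with $N$ vertices. There are interior-disjoint disks, with radii between $N^{-O(N)}$ and $1$, such that joining the centers of tangent disks draws $T$ with its given outer face. Their centers and radii can be computed to within $\delta$ in time polynomial in $N$ and $\log(1/\delta)$.
\end{theorem}

Finally, the \emph{power diagram} of $n$ disjoint disks assigns each point $q$ to the disks, of center $c$ and radius $r$, that minimize $|q-c|^2-r^2$. It divides the plane into $n$ convex polygonal regions with $O(n)$ edges in all, and each disk lies in the interior of its own region~\cite{Aur}.

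\section{Monotonically Separated Disks}

\begin{definition}[\cite{Baird}]
Let $D_1,\dots,D_n$ be disjoint unit disks whose centers have strictly increasing $x$-coordinates. They are \emph{monotonically separated} if $D_k$ misses $\conv(D_i\cup D_j)$ whenever $k<i<j$ or $i<j<k$.
\end{definition}

This holds if the $y$-coordinates increase as well, since the point of the segment between the centers of $D_i$ and $D_j$ nearest to the center of $D_k$ is then an endpoint. It also holds if consecutive $x$-coordinates differ by at least $2$, since the interior points of that segment are then at horizontal distance more than $2$ from the center of $D_k$.

\begin{theorem}\label{thm:separated}
Monotonically separated unit disks have a conveyor belt. Given the disks in sorted order, one can be constructed in linear time.
\end{theorem}

\begin{proof}
First note that
\begin{equation}\label{eq:sep}
\conv(D_1\cup\dots\cup D_j)\cap\conv(D_{j+1}\cup\dots\cup D_n)=\emptyset\qquad\text{for all }j.
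\end{equation}
Indeed, the hulls of the two sets of centers are disjoint convex polygons. Their distance is attained between a vertex of one and a vertex or edge of the other, so it exceeds $2$.

Call a disk other than $D_1$ and $D_n$ \emph{high} if its center is on the upper hull of the centers. Let $A_0=D_1,A_1,\dots,A_m=D_n$ be the other disks, in order. If $m\le1$, the boundary of the convex hull of the disks is a belt. So assume $m\ge2$. The path $a_0a_1\cdots a_m$ then lies strictly below the upper hull of the centers, except at its ends. For $1\le i\le m$, let
\begin{itemize}
\item $S_i=\conv(A_{i-1}\cup A_i)$;
\item $R_i\subset S_i$ be the rectangle between the outer bitangents of $A_{i-1}$ and $A_i$;
\item $K_i$ be the convex hull, possibly empty, of the high disks between $A_{i-1}$ and $A_i$ in the sequence.
\end{itemize}
Also put $S_0=A_0$ and $S_{m+1}=A_m$.

For $0<i<m$, let $\alpha_i$ be the arc of $A_i$ on the outside of the turn $a_{i-1}a_ia_{i+1}$, from a corner of $R_i$ to a corner of $R_{i+1}$. If there is no turn, $\alpha_i$ is their lower common corner. Let $\alpha_0$ start at the lower corner of $R_1$ on $A_0$ and run clockwise around $A_0$, along the upper hull of the disks, and around $A_m$ to the lower corner of $R_m$. These curves are disjoint and together touch every disk. They meet the rectangles only at their endpoints: the disk $A_i$ misses $R_j$ unless $j\in\{i,i+1\}$, and between $A_0$ and $A_m$ the curve $\alpha_0$ is at distance more than $1$ from the path $a_0\cdots a_m$.

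Each $R_i$ now has two loose ends at its corners, one on $A_{i-1}$ and one on $A_i$. Join them by a shortest path $\gamma_i$ in $R_i$ that avoids the interiors of the three obstacles
\[
S_{i-1},\qquad K_i,\qquad S_{i+1}.
\]
The obstacles are disjoint by~\eqref{eq:sep}. The first and last cover the two short sides of $R_i$, and $K_i$ misses the lower long side because its centers are above the line $a_{i-1}a_i$. So there is a path to shorten: follow $\partial S_{i-1}$, then the lower side, then $\partial S_{i+1}$.

The path $\gamma_i$ meets $S_{i+1}$ only on $A_i$. Otherwise it would be tangent to a straight side of $S_{i+1}$ and would have to follow that side to $A_{i+1}$, which misses $R_i$. Likewise it meets $S_{i-1}$ only on $A_{i-1}$. Each of its ends is the tip of a cusp between a disk and a long side of $R_i$, so it continues the adjoining curve smoothly. Thus $\gamma_i$ consists of arcs and bitangents. It enters no disk, because every disk lies in an obstacle or misses $S_i$.

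It remains to see that different paths do not meet. If $|i-j|\ge2$, then $S_i$ and $S_j$ are disjoint by~\eqref{eq:sep}. A common point of $\gamma_i$ and $\gamma_{i+1}$ lies in $A_i\cap R_i$ but not in the interior of $S_i$. It is therefore a corner of $R_i$, which the smooth path $\gamma_i$ can visit only as an endpoint. By symmetry it is also an endpoint of $\gamma_{i+1}$, so it is the one-point arc $\alpha_i$ joining them. Hence the curves $\alpha_i$ and $\gamma_i$ form a belt.

For the running time, the upper hull of sorted points takes linear time~\cite{And}. Each $\gamma_i$ is determined by one common tangent of $A_{i-1}$ and $A_i$, or by one common tangent of each of them with $K_i$. This leaves $O(1)$ candidates, and any simple smooth one that stays in $R_i$ and avoids the obstacles will serve. If $K_i$ has $k_i$ disks, a scan of its boundary constructs and tests the candidates in time $O(1+k_i)$. The total is $O(n)$.
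\end{proof}

\section{One-Touch NP-Completeness}\label{sec:one}

In the decision problems, the disks have integer centers and radii. Both problems are in NP. A belt uses each of the $O(n^2)$ bitangents at most once, and is determined by the cyclic list of its directed bitangents. Checking the list takes polynomially many tests, each involving a bounded number of disks and hence algebraic numbers of bounded degree.

Both reductions use the following configurations. The \emph{interstice} of three mutually tangent disks is the closed curvilinear triangle between them.

\begin{definition}
A \emph{pinned packing} is a finite set of interior-disjoint disks, some of which are called \emph{pins}. Each pin is the only disk in the interstice of three mutually tangent non-pins, its \emph{neighbors}, and is tangent to all three. Its \emph{cell} is the triangle spanned by their centers.

A \emph{$\delta$-shrinking} replaces each disk $X$, of radius $r$, by a disk $X'$ that lies in the interior of $X$ and contains the disk of radius $r-\delta$ about $x$.
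\end{definition}

Given rational approximations of the centers and radii to within $\delta/10$, we get a $\delta$-shrinking by subtracting $\delta/2$ from each radius. Clearing denominators then gives an integer instance.

We will never need to know which bitangents join two non-pins. The next lemma describes all the others.

\begin{lemma}\label{lem:pin}
There is an absolute constant $\kappa>0$ such that the following holds in every $\delta$-shrinking of a pinned packing with radii in $[\rho,1]$, provided $\delta\le\kappa\rho^3$.
\begin{enumerate}
\item[(a)] An inner bitangent between a pin and a neighbor lies in the interior of the pin's cell and misses all other disks. Such bitangents for different pairs of disks are disjoint.
\item[(b)] No other bitangent with an end on a pin is unblocked.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the pin $P$ touch its neighbor $A$ at $t$. These disks contain two disks of radius $\rho$ tangent at $t$, and a third disk of radius $\rho$ that avoids their interiors has its center at least $\sqrt3\rho$ from $t$. So every other disk of the packing, and hence every other point of tangency, is more than $\rho/2$ from $t$.

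The gap between $P'$ and $A'$ is at most $2\delta$. Their inner bitangents therefore have length $O(\sqrt\delta)$ and pass within $O(\delta)$ of $t$, so for small $\kappa$ they stay within $\rho/4$ of $t$. This gives both disjointness claims. These bitangents also miss the boundary of the cell, which is covered by the interiors of the shrunken neighbors except within $\delta$ of their three points of tangency.

(b) In the triangle of centers of three mutually tangent disks of radii $r_1,r_2,r_3$, the angle $\theta$ at the first center satisfies
\[
\sin^2\frac\theta2=\frac{r_2}{r_1+r_2}\cdot\frac{r_3}{r_1+r_3}\ge\frac{\rho^2}{4}.
\]
So all such angles are at least $\rho$. Put $\varepsilon=\arccos(1-\delta/\rho)$; for small $\kappa$ we have $2\varepsilon<\rho$.

Let $s$ be an unblocked bitangent starting on a shrunken pin $P'$, and let $\ell$ be its line. If $s$ meets a disk $X$ of the packing, then $\ell$ misses the interior of $X'$, because either $s$ ends on $X'$ or $s$ contains all of $\ell\cap X$. Hence, at each point of $\ell\cap\partial X$, the outward normal of $X$ is within angle $\varepsilon$ of the direction $\nu_X$ of the perpendicular from $x$ to $\ell$. We claim:
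\begin{quote}
if $s$ passes from $X$ to $Y$ through the interstice of $X,Y,Z$, then $\nu_X=-\nu_Y$, and $\nu_X$ is within $\varepsilon$ of the direction of $y-x$.
\end{quote}
Measure directions from $y-x$ toward $z$, and let $\varphi,\psi$ be the angles of the triangle $xyz$ at $x,y$. Along the interstice, the outward normals of $X$ lie in $[0,\varphi]$ and those of $Y$ lie in $[\pi-\psi,\pi]$. These intervals are $\pi-\varphi-\psi>2\varepsilon$ apart, so $\nu_X\ne\nu_Y$. Thus $\nu_X=-\nu_Y$ is within $\varepsilon$ of both $[0,\varphi]$ and $[-\psi,0]$, and so of $0$. This proves the claim.

On leaving $P$, the segment $s$ passes through an interstice to a neighbor $A$. By the claim, $\nu_A=-\nu_P$ is within $\varepsilon$ of the direction of $p-a$. If $s$ ends on $A'$, it is therefore an inner bitangent. If not, it leaves $A$ at a point whose normal is within $2\varepsilon<\rho$ of the direction of $p-a$. It thus enters the interstice of $A$, $P$ and a second neighbor $B$. Having left $P$ and $A$ for good, it passes to $B$. Now $\nu_A$ is also within $\varepsilon$ of the direction of $b-a$, which contradicts $\angle pab\ge\rho$.
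\end{proof}

\begin{theorem}\label{thm:one}
Deciding whether $n$ disjoint disks have a one-touch belt is NP-complete, even for integer radii of size $O(1)$ and integer coordinates of size $O(n)$.
\end{theorem}

\begin{proof}
Let $G$ be a hexagonal grid graph, properly colored black and white. We may assume that it is connected, has minimum degree at least $2$, and has equally many vertices of each color, since otherwise it is not Hamiltonian. The white vertices lie on a triangular lattice, which we scale to have side $2$. Center a unit disk at each white vertex and a disk of radius $2/\sqrt3-1$ at each black vertex. Each black disk is tangent to its white neighbors, and these are tangent to each other.

Declare the black disks of degree $3$ to be pins. For a black disk $M$ with only two neighbors $A$ and $B$, inscribe a disk $N$ in the interstice of $A,B,M$. Then inscribe pins $P_A$, $P_B$, $P$ in the interstices of $A,M,N$, of $B,M,N$, and of $A,B,N$, respectively. The result is a pinned packing in which exactly half the disks are pins. Its smallest radius is an absolute constant, so Lemma~\ref{lem:pin} applies with a constant $\delta$ and we obtain an integer instance of the stated size.

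Let $I$ be the bipartite graph joining each pin to its three neighbors. It arises from $G$ by replacing each black vertex of degree $2$ with a gadget $\{M,N,P_A,P_B,P\}$. A Hamiltonian cycle of $G$ extends to $I$ by the paths $A,P_A,M,P_B,N,P,B$. Conversely, a Hamiltonian cycle of $I$ has six edges at the three pins of a gadget, and exactly four of them end at $M$ or $N$. So it traverses the gadget in one stretch, necessarily from $A$ to $B$. Thus $I$ is Hamiltonian if and only if $G$ is.

Suppose there is a one-touch belt. By Lemma~\ref{lem:pin}(b), each pin is preceded and followed along the belt by neighbors. As half the disks are pins, pins and non-pins alternate, and the order of contacts is a Hamiltonian cycle of $I$.

Conversely, follow a Hamiltonian cycle of $I$, going clockwise around the pins, counterclockwise around the other disks, and along inner bitangents in between. By Lemma~\ref{lem:pin}(a) this curve is a one-touch belt.
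\end{proof}

\section{Multi-Touch NP-Completeness}\label{sec:multi}

We now put a pin in every bounded face of a triangulation. The outer face has no pin, but only three edges lead out of it. (This fact is also used in the lower bound for guide disks in~\cite{Baird}.) We make it harmless by taking several copies of the input, joined by the vertex substitution familiar from Tutte's graph~\cite{Tut}.

\begin{theorem}\label{thm:multi}
Deciding whether a set of disjoint disks has a conveyor belt, with any number of contacts per disk, is NP-complete.
\end{theorem}

\begin{proof}
Let $G$ be a cubic 3-connected planar graph. Choose a vertex $v$ and label its edges $1,2,3$. In the prism with triangles $u_1u_2u_3$ and $w_1w_2w_3$, give the label $i$ to $u_iw_i$ and to the triangle edges opposite $u_i$ and $w_i$. Deleting the edges with any one label leaves a Hamiltonian cycle of the prism. Keep one vertex $o$ of the prism, and replace each of the other five by a copy of $G-v$, reflected if necessary and attached so that the labels match. The resulting graph $H$ is cubic, planar and 3-connected.

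Let $T$ be the dual triangulation of $H$, with outer face $o$. Add a vertex of degree $3$ in each bounded face and apply Theorem~\ref{thm:packing}. This gives a pinned packing whose cells are the bounded faces of $T$, that is, the vertices of $H-o$. The value of $\delta$ in Lemma~\ref{lem:pin} has polynomially many bits, so we can compute a $\delta$-shrinking in polynomial time. We show that it has a belt if and only if $G$ is Hamiltonian.

\smallskip
\emph{From a cycle to a belt.} A Hamiltonian cycle of $G$ omits one label at $v$. Its copies combine with the cycle of the prism that omits the same label to give a Hamiltonian cycle of $H$. Deleting $o$ leaves a path through all the cells. We run two strands along this path and join them at both ends.

In a cell $abc$ that the path enters through $ac$ and leaves through $bc$, one strand follows $\partial C'$ from $ac$ to $bc$. The other follows $\partial A'$ from $ac$, takes an inner bitangent to the pin, goes around the pin, takes an inner bitangent to $B'$, and follows $\partial B'$ to $bc$. In an end cell $abc$ that the path meets through $ab$, a single strand of the second kind goes from $ab$ along $A'$, the pin, and $B'$ back to $ab$. In both cases the strand turns the same way around $A'$ and $B'$, as two inner bitangents require.

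The pieces join smoothly where the sides of the cells cross the circles. By Lemma~\ref{lem:pin}(a) they form a simple closed curve that enters no disk. It touches every pin, and all three corner disks of every cell but the two end cells. Each face of $H$ has at least two vertices in each of at least two copies of $G-v$. So every non-pin is a corner of at least four cells, and is touched too.

\smallskip
\emph{From a belt to a cycle.} Fix a belt, and consider a contact with a pin. By Lemma~\ref{lem:pin}, the belt arrives along an inner bitangent from a neighbor $A'$ and leaves along an inner bitangent to a neighbor $B'$, staying in the interior of the cell. We have $A\ne B$, since the two inner bitangents of a pair of disks cross. Both $A'$ and $B'$ lie on the side of the belt opposite to the pin. Push this piece of the belt slightly to that side, and extend it through the two disks to $a$ and $b$. We obtain a \emph{wall}: a simple curve from $a$ to $b$, through the interior of the cell, that the belt never meets.

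Choose one wall in each cell. It divides the cell into two \emph{rooms}, one bordering a single side of the cell and one bordering the other two. Correspondingly, split each vertex of $H$ other than $o$ into a vertex of degree $1$ and a vertex of degree $2$. The belt is connected and avoids the walls and the vertices of $T$, so the rooms it meets lie in one component $\Gamma$ of the split graph. Since the belt touches every pin, $\Gamma$ contains a room of every cell.

The connected graph $\Gamma$ has at most one vertex of degree $3$, namely $o$, and its other degrees are at most $2$. So it has at most three vertices of degree $1$, and one of the five copies of $G-v$ contains none of them. Every vertex of this copy is then incident to exactly two edges of $\Gamma$. Contract the rest of $H$ to a single vertex $v$, which recovers $G$. The image of $\Gamma$ is a connected spanning subgraph of $G$ in which every vertex other than $v$ has degree $2$. The degree of $v$ is therefore even, positive, and at most $3$. So the image is a Hamiltonian cycle of $G$.
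\end{proof}

\section{Guide Disks}

A walk around a tree visits each leaf once. To touch each disk once, we make the disks leaves of a tree that otherwise avoids them.

\begin{theorem}\label{thm:guide}
To any $n$ disjoint disks one can add $O(n)$ disks so that the enlarged set is disjoint and has a one-touch belt.
\end{theorem}

\begin{proof}
Clip the power diagram to a square that has all the disks in its interior. The boundaries of the regions form a plane graph with $O(n)$ straight edges that misses the disks. It is connected because the regions are convex. Take a spanning tree of this graph. In each region, add the segment that starts at one corner, heads for the center of the disk, and stops on its boundary. The result is a plane tree with $O(n)$ straight edges that meets each disk in a single leaf, perpendicularly.

Thicken the tree to a thin simple polygon with $O(n)$ corners, cut off squarely at these leaves. Each disk is tangent to one side of the polygon and is otherwise disjoint from it. At each corner, put a tiny guide disk in the angle smaller than $\pi$, tangent to both sides, and round the corner along this disk. The rounded boundary is a belt that has exactly one contact with each given disk and each guide disk.
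\end{proof}

\section{Future Work}

Besides Abellanas' question for unit disks, the proofs above leave two questions.
\begin{enumerate}
\item Is the multi-touch problem strongly NP-complete? The radii supplied by Theorem~\ref{thm:packing} can be exponentially small.
\item Theorem~\ref{thm:one} uses a bounded ratio between the largest and smallest radii. Is the one-touch problem NP-complete when all radii are equal?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Abe}
M.~Abellanas.
Conectando puntos: poligonizaciones y otros problemas relacionados.
\emph{Gaceta de la Real Sociedad Matem\'atica Espa\~nola}, 11(3):543--558, 2008.

\bibitem{And}
A.~M. Andrew.
Another efficient algorithm for convex hulls in two dimensions.
\emph{Inform. Process. Lett.}, 9(5):216--219, 1979.

\bibitem{Arkin}
E.~M. Arkin, S.~P. Fekete, K.~Islam, H.~Meijer, J.~S.~B. Mitchell, Y.~N\'u\~nez-Rodr\'{\i}guez, V.~Polishchuk, D.~Rappaport, and H.~Xiao.
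Not being (super)thin or solid is hard: a study of grid Hamiltonicity.
\emph{Comput. Geom.}, 42(6--7):582--605, 2009.

\bibitem{Aur}
F.~Aurenhammer.
Power diagrams: properties, algorithms and applications.
\emph{SIAM J. Comput.}, 16(1):78--96, 1987.

\bibitem{Baird}
M.~Baird, S.~C. Billey, E.~D. Demaine, M.~L. Demaine, D.~Eppstein, S.~Fekete, G.~Gordon, S.~Griffin, J.~S.~B. Mitchell, and J.~P. Swanson.
Existence and hardness of conveyor belts.
\emph{Electron. J. Combin.}, 27(4):P4.25, 2020. arXiv:1908.07668.

\bibitem{Chv}
V.~Chv\'atal.
Tough graphs and Hamiltonian circuits.
\emph{Discrete Math.}, 5:215--228, 1973.

\bibitem{DDP}
E.~D. Demaine, M.~L. Demaine, and B.~Palop.
Conveyer-belt alphabet.
In \emph{Findings in Elasticity}, pages 86--89. Pars Foundation, Lars M\"uller Publishers, 2010.

\bibitem{DLQ}
S.~Dong, Y.~T. Lee, and K.~Quanrud.
Computing circle packing representations of planar graphs.
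In \emph{Proc. ACM--SIAM Symposium on Discrete Algorithms}, 2020. arXiv:1911.00612.

\bibitem{GJT}
M.~R. Garey, D.~S. Johnson, and R.~E. Tarjan.
The planar Hamiltonian circuit problem is NP-complete.
\emph{SIAM J. Comput.}, 5(4):704--714, 1976.

\bibitem{Moh93}
B.~Mohar.
A polynomial time circle packing algorithm.
\emph{Discrete Math.}, 117(1--3):257--263, 1993.

\bibitem{Moh97}
B.~Mohar.
Circle packings of maps---the Euclidean case.
\emph{Rend. Sem. Mat. Fis. Milano}, 67:191--206, 1997.

\bibitem{ORo}
J.~O'Rourke.
String-wrapped rotating disks.
In \emph{XIV Spanish Meeting on Computational Geometry (EGC 2011)}, volume 7579 of \emph{Lecture Notes in Computer Science}, pages 65--78. Springer.

\bibitem{Tut}
W.~T. Tutte.
On Hamiltonian circuits.
\emph{J. London Math. Soc.}, 21:98--101, 1946.

\bibitem{Wig}
A.~Wigderson.
The complexity of the Hamiltonian circuit problem for maximal planar graphs.
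Technical Report 298, Princeton University, 1982.

\end{thebibliography}
\end{document}
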